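\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\vx}{\mathbf x}\newcommand{\vy}{\mathbf y}\newcommand{\vz}{\mathbf z}
\newcommand{\vf}{\mathbf f}\newcommand{\vg}{\mathbf g}\newcommand{\ve}{\mathbf e}
\newcommand{\cT}{\mathcal T}\newcommand{\cE}{\mathcal E}\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}\newcommand{\cJ}{\mathcal J}\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\algrank}{algrank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\init}{in}
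\DeclareMathOperator{\poly}{poly}

\title{Faithful Homomorphisms in Finite Characteristic\\ without a Bound on the Inseparable Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A faithful homomorphism reduces the number of variables in a set of polynomials while preserving their algebraic rank. In finite characteristic, Chatterjee and Saptharishi constructed such maps for sparse polynomials, and for products of variable-disjoint multilinear sparse polynomials, provided that the algebraic rank and the \emph{inseparable degree} are both bounded.

We remove the hypothesis on the inseparable degree. For sparse polynomials of constant algebraic rank $k$, we give an explicit quasipolynomial-size list of monomial substitutions into $k$ variables, one of which is faithful. The same list works over every field of finite characteristic. It yields quasipolynomial-size hitting sets, where the earlier bounds were exponential in the degree, the sparsity or the inseparable degree. For the multilinear products above, and for products of linear polynomials, we obtain polynomial bounds in every characteristic.
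\end{abstract}

\section{Introduction}

Polynomials $\vf=\{f_1,\dots,f_m\}\subseteq\F[x_1,\dots,x_n]$ are \emph{algebraically dependent} if $A(f_1,\dots,f_m)=0$ for some nonzero polynomial $A$ over $\F$. All maximal independent subsets of $\vf$ have the same size. This size is the \emph{algebraic rank}, written $\algrank_\F(\vf)$. In characteristic zero it equals the rank of the Jacobian matrix, and most algorithmic uses of algebraic rank rest on that fact.

\subsubsection*{Faithful homomorphisms and PIT}

One expects that $k$ variables suffice to describe polynomials of rank $k$. Beecken, Mittmann and Saxena made this precise.

\begin{definition}[\cite{BMS13}]
Let $\K$ be an extension of $\F$. An $\F$-algebra homomorphism $\Phi:\F[\vx]\to\K[\vz]$ is \emph{faithful} for $\vf$ if $\algrank_\F(\Phi(\vf))=\algrank_\F(\vf)$.
\end{definition}

\begin{lemma}[\cite{BMS13,ASSS16}]\label{lem:useful}
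If $\Phi$ is faithful for $\vf$ and $C$ is a polynomial over $\F$ with $C(\vf)\neq0$, then $C(\Phi(\vf))\ne0$.
\end{lemma}

A short list of low-degree maps into few variables, one of which is faithful, therefore solves blackbox polynomial identity testing (PIT) for the polynomials $C(\vf)$. That is, it gives a small \emph{hitting set}: a set of points on which no nonzero polynomial of the class vanishes identically. For constant $k$, the Jacobian gives polynomial-size hitting sets when the $f_i$ are sparse~\cite{BMS13}, products of variable-disjoint multilinear sparse polynomials, or products of linear polynomials~\cite{ASSS16}. These results need characteristic zero or greater than $d^k$, where $d$ bounds the degrees of the $f_i$.

\subsubsection*{Algebraic independence over finite characteristic}

In characteristic $p$, the polynomials $x_1$ and $x_1+x_2^{p}$ are independent and have a singular Jacobian. Pandey, Saxena and Sinhababu~\cite{PSS18} repaired the criterion by using derivatives up to order $t$, the \emph{inseparable degree} of the polynomials (Section~\ref{sec:fields}). Chatterjee and Saptharishi turned their criterion into a construction.

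\begin{theorem}[\cite{CS18}]\label{thm:CS}
Fix constants $k$ and $t$. Suppose $\vf$ has algebraic rank $k$ and inseparable degree $t$, and that its members are all sparse, or are all products of variable-disjoint multilinear sparse polynomials. Then one can construct a polynomial-size list of maps $\F[\vx]\to\F(\omega)[z_0,\dots,z_k]$ that contains a faithful map for $\vf$.
\end{theorem}

The exponent of this polynomial grows at least linearly with $t$, and $t$ can exceed $d$. Our main theorem has no dependence on $t$. A polynomial is \emph{$s$-sparse} if it has at most $s$ monomials, and a \emph{monomial map} sends every variable to a monomial with coefficient $1$. We assume throughout that $n,s,d\ge2$ and $k\ge1$.

\begin{theorem}\label{thm:main}
Given $n,k,s,d$, one can construct in time
\[
N=2^{(k\log(nsd))^{O(k)}}
\]
a list of monomial maps from $x_1,\dots,x_n$ to $z_1,\dots,z_k$, of degree at most $N$, with the following property. For every field $\F$ of finite characteristic, and every set $\vf\subseteq\F[\vx]$ of $s$-sparse polynomials of degree at most $d$ and algebraic rank $k$, some map in the list is faithful for $\vf$.
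\end{theorem}

For constant $k$ the bound is quasipolynomial. The maps use exactly $k$ variables and need no extension of the field, even over $\F_2$. For the two classes of products, the hypothesis on $t$ can be dropped at polynomial cost.

\begin{theorem}\label{thm:products}
Let $\F$ be a field of finite characteristic and let $\vf\subseteq\F[\vx]$ have algebraic rank $k$.
\begin{enumerate}
\item[(a)] If $k$ is constant and the $f_i$ are products of variable-disjoint multilinear sparse polynomials, the conclusion of Theorem~\ref{thm:CS} holds with no assumption on $t$.
\item[(b)] If the $f_i$ are products of linear polynomials and $\omega$ is an indeterminate, the map $x_l\mapsto\sum_{i=1}^{k+1}\omega^{il}z_i$ is faithful for $\vf$. It even preserves the rank over $\F(\omega)$.
\end{enumerate}
\end{theorem}

Part (a) is only an observation, namely that multilinearity forces $t\le k^k$. Part (b) has a short proof by valuations. Most of the paper is devoted to Theorem~\ref{thm:main}.

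\begin{corollary}\label{cor:pit}
Over any field $\F$ of finite characteristic, consider the polynomials $C(f_1,\dots,f_m)$ with $\deg C\le D$, $\deg f_i\le d$ and $\algrank_\F(\vf)\le k$. They have an explicit hitting set in $\overline\F^{\,n}$ of size
\begin{itemize}
\item $D^k\cdot 2^{(k\log(nsd))^{O(k)}}$, when the $f_i$ are $s$-sparse;
\item $(nkdD)^{O(k)}$, when the $f_i$ are products of linear polynomials.
\end{itemize}
\end{corollary}

\subsubsection*{Comparison with earlier work}

For sparse polynomials in arbitrary characteristic, we know of three earlier bounds.
\begin{itemize}
\item Beecken, Mittmann and Saxena~\cite{BMS13} obtain $\poly(nkdD)^{kd^{k+1}}$, which is exponential in the degree.
\item Mittmann, Saxena and Scheiblechner~\cite{MSS14} use the Witt--Jacobian criterion to obtain the bound $\poly((ndD)^k,(dks)^{k^2s})$, which is exponential in the sparsity.
\item Theorem~\ref{thm:CS} is exponential in the inseparable degree.
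\end{itemize}
To our knowledge, no subexponential bound covering all characteristics was known, even for $k=2$. Our bound is not polynomial, so Theorem~\ref{thm:CS} remains better when $t$ is constant. One may of course use both lists together.

The quasipolynomial identity test of~\cite{PSS18} allows sums of many terms of low rank, but needs inner polynomials of polylogarithmic degree. The recent hitting sets of~\cite{BLM26,KST26} concern other models and are aimed at zero or large characteristic. Theorem~\ref{thm:products}(b) removes the restriction on the characteristic from the depth-three result of~\cite{ASSS16}. Saxena and Seshadhri~\cite{SS12} handled all fields in the special case of bounded top fan-in.

\subsection{Proof overview}

We apply a map $\vx^\alpha\mapsto\vy^{W\alpha}$, where the matrix $W$ preserves the linear independence of any polylogarithmically many exponent vectors of $\vf$. Let $\vg$ be the image of $\vf$.

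In characteristic $p$, the polynomial $f^{p^v}$ is as sparse as $f$. Consider the products $f_1^{e_1}\cdots f_k^{e_k}$ in which each $e_i$ has at most $\ell$ digits in base $p$, all smaller than $B$. For polylogarithmic $\ell$ and $B$ they involve quasipolynomially many monomials, and the map keeps them linearly independent. If $p\le B$, this already excludes an annihilator of $\vg$. If $p>d^k$, one can use the Jacobian. The difficulty lies between these ranges, where an annihilator could use exponents with large digits. We handle all $p$ together in three steps.

\begin{description}
\item[Step 1.] Move a few monomials into the field of constants, until moving a few more no longer lowers the rank of $\vg$. Let $\kappa$ be the rank that remains.
\item[Step 2.] Show that a space of polynomials in $\vg$, of degree about $p^\ell$, which involves fewer than $2^j$ monomials has dimension at most $j^{(\kappa+1/2)\ell}$. The reason is that its orders of vanishing at a generic point have all their digits smaller than $j$.
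\item[Step 3.] If $\vf$ had rank more than $\kappa$ over the corresponding constants, the products above would span such a space of dimension $B^{(\kappa+1)\ell}$. Since $j/B$ is polylogarithmic and independent of $B$, this is impossible for a suitable polylogarithmic $B$.
\end{description}

Step 2 adapts several known ideas. Taylor expansion at a generic point is the basis of~\cite{PSS18}, and the digit structure of generic orders is the $p$-adic criterion of St\"ohr and Voloch~\cite{SV86}. We extract $p$-th roots of monomials to improve a tangent space, as in the Frobenius flocks of~\cite{BDP18}, and we choose the roots in the manner of Langton's semistable reduction~\cite{Lan75}. Lemma~\ref{lem:cartier} uses Cartier's argument on logarithmic differentials. The recursion in Lemma~\ref{lem:double} is modelled on the Eakin--Sathaye theorem and its proof by hyperplane restriction~\cite{ES76,Cav06}. In characteristic zero, the principle that sparsity constrains compositions appears in work of Zannier~\cite{Zan08}.

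\subsubsection*{Structure of the paper}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:digits} proves the dimension bound behind Step 2. Section~\ref{sec:recipe} derives a sufficient condition for a monomial map to be faithful. Section~\ref{sec:explicit} constructs maps that satisfy it, and treats the two classes of products.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{itemize}
\item Logarithms are in base $2$, $[r]=\{1,\dots,r\}$, and $\ve_i$ is the $i$-th unit vector. For an exponent vector $e$ we write $\vg^e=\prod_i g_i^{e_i}$ and $|e|=\sum_ie_i$.
\item A \emph{lattice} is a finitely generated subgroup of $\Q^u$. A lattice $\Gamma\subseteq\Z^u$ is \emph{saturated} if $\Z^u/\Gamma$ has no torsion. We write $\F[\vy^\Gamma]$ for the span of the monomials $\vy^\alpha$ with $\alpha\in\Gamma$, and $\F(\vy^\Gamma)$ for its fraction field.
\item For a vector space $V$ inside an algebra, $V^c$ is the span of all products of at most $c$ elements of $V$.
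\item The Hasse derivative $\partial^{(e)}$ sends $\xi^\beta$ to $\binom\beta e\xi^{\beta-e}$, where $\binom\beta e=\prod_i\binom{\beta_i}{e_i}$. A \emph{form} is a homogeneous polynomial.
\item Digits are taken in base $p$, and $\sigma(D)$ is the digit sum of $D$. Note that $\sigma(pD)=\sigma(D)$ and $\sigma(D-1)\ge\sigma(D)-1$.
\end{itemize}

\subsection{Leading exponents and rank condensers}

Fix a total order on a lattice that is compatible with addition. The \emph{leading exponent} of a nonzero Laurent polynomial is the largest exponent in it. For a quotient, we subtract the leading exponents.

\begin{lemma}\label{lem:lead}
\begin{enumerate}
\item[(a)] A space of Laurent polynomials of dimension $H$ has exactly $H$ leading exponents.
\item[(b)] Rational functions with linearly independent leading exponents are algebraically independent.
\item[(c)] An $r$-dimensional subspace of $\Q^u$ contains at most $D^r$ points of $\{0,\dots,D-1\}^u$.
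\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Gaussian elimination. In (b), distinct monomials in the given functions have distinct leading exponents. In (c), some $r$ coordinates determine the point.
\end{proof}

\begin{lemma}[Gabizon and Raz~\cite{GR08}]\label{lem:GR}
Let $A$ be an $n\times r$ matrix of rank $r$ over a field, and let $T(\omega)=(\omega^{il})_{i\in[r],\,l\in[n]}$. Then $\det(T(\omega)A)$ is a nonzero polynomial in $\omega$ of degree at most $nr^2$.
\end{lemma}
\begin{proof}
After column operations, the polynomials $a_c(X)=\sum_lA_{lc}X^l$ have degrees $d_1<\dots<d_r$. The matrix is $(a_c(\omega^i))_{i,c}$, and only its diagonal contributes a term of degree $\sum_i id_i$ to the determinant.
\end{proof}

\subsection{Facts from field theory}\label{sec:fields}

We use the following standard facts; see \cite[\S\S5, 25, 26]{Mat86} and \cite[Chapter 3]{EP05}. In (F2)--(F4), $\K$ is algebraically closed of characteristic $p$ and $\LL$ is a finitely generated extension of $\K$.

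\begin{enumerate}
\item[(F1)] A surjection between finitely generated domains over a field that have equal transcendence degree is injective.
\item[(F2)] Every derivation of $\LL$ vanishes on $\K$. The derivations form an $\LL$-space whose dimension is the transcendence degree of $\LL/\K$. For each derivation $\partial$ there is a $\K$-algebra homomorphism $\psi:\LL\to\LL[[\epsilon]]$ with $\psi(a)\equiv a+\epsilon\,\partial a\pmod{\epsilon^2}$. (Define $\psi$ on a separating transcendence basis and apply Hensel's lemma.)
\item[(F3)] If the differentials $db_1,\dots,db_r$ are linearly dependent over $\LL$, then $\LL(b_1^{1/p},\dots,b_r^{1/p})$ has degree at most $p^{r-1}$ over $\LL$. Dependence means that some nonzero $c\in\LL^r$ satisfies $\sum_ic_i\,\partial b_i=0$ for every derivation $\partial$.
\item[(F4)] If $\partial$ is a derivation, so is $\partial^p$, and Jacobson's identity holds for $a\neq0$:
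\[
\partial^p(a)/a=(\partial a/a)^p+\partial^{p-1}(\partial a/a).
\]
\item[(F5)] Let $b_1,\dots,b_r$ be algebraically independent over any field $\K$. The algebraic closure of $\K(b_1,\dots,b_r)$ has a valuation $v$, trivial on $\K$, with values in the lexicographically ordered group $\Q^r$ and with $v(b_i)=\ve_i$. In any finite extension of valued fields, the index of the value groups is at most the degree.
\end{enumerate}

Let $f_1,\dots,f_k\in\F[\vx]$ be independent, and consider the sets $\vx_S$ of variables that complete them to a transcendence basis. The \emph{inseparable degree} of $\vf$ is the least $t$ such that, for some such $S$, all $t$-th powers in $\F(\vx)$ are separable over $\F(\vf,\vx_S)$. It is at most $[\F(\vx):\F(\vf,\vx_S)]$.

\section{Sparse Subspaces of an Algebra of Small Rank}\label{sec:digits}

In this section, $\E$ is a field of characteristic $p$ and $\vg\subseteq\E[y_1^{\pm1},\dots,y_u^{\pm1}]$ is a finite set of algebraic rank $\kappa$ over $\E$.

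\begin{definition}
The set $\vg$ is \emph{$r$-stable} if any $r$ or fewer monomials with linearly independent exponent vectors are algebraically independent over $\E(\vg)$.
\end{definition}

\begin{lemma}[Digit lemma]\label{lem:digit}
Let $j,b\ge1$ be integers, and suppose $\vg$ is $\kappa^2j$-stable. Let $V\subseteq\E[\vg]$ be a subspace whose elements together involve fewer than $2^j$ monomials. If $\dim V^{bp}<p^b$, then
\[
\dim V\le\min(p,j)^{\,b-1}.
\]
\end{lemma}

We keep these hypotheses for the rest of the section. Let $\Omega$ be an algebraic closure of $\E(\vy)$, and let $\K\subseteq\Omega$ be the algebraic closure of $\E(\vg)$. Then $\K(\vy)$ has transcendence degree $u-\kappa$ over $\K$. Geometrically, it is the function field of a reduced component of the generic fibre of $\vg$.

\subsection{Choosing the coordinates}

Stability concerns algebraic independence, and we need its analogue for differentials. We obtain this by adjoining roots of monomials. Since $p$-th roots are unique, $\vy^\alpha\in\Omega$ is well defined for $\alpha\in\Z[1/p]^u$. For a lattice $M$ with $\Z^u\subseteq M\subseteq\Z[1/p]^u$, put $\LL_M=\K(\vy^M)$.

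\begin{lemma}\label{lem:lattice}
There is such a lattice $M$ with the following property. If $r\le\kappa j$ and $\alpha_1,\dots,\alpha_r\in M$ are linearly independent in $M/pM$, then $d\vy^{\alpha_1},\dots,d\vy^{\alpha_r}$ are linearly independent over $\LL_M$.
\end{lemma}
\begin{proof}
Put $c=\kappa j+1$ and $M_0=\Z^u$. We first construct valuations $v_1,\dots,v_c$ of $\Omega$. Let $G_i\subseteq\Q^u$ denote the kernel of the linear extension of $\alpha\mapsto v_i(\vy^\alpha)$. We arrange that each $G_i$ has dimension $\kappa$ and that their sum $G$ is direct.

Suppose $v_1,\dots,v_{i-1}$ have been chosen. The space $G_1\oplus\dots\oplus G_{i-1}$ has dimension at most $\kappa^2j$. Take a basis of it consisting of integer vectors. By stability, the corresponding monomials are algebraically independent over $\K$. Complete them, using variables, to a transcendence basis of $\LL_{M_0}/\K$, and let $v_i$ be given by (F5). Then $G_i$ has dimension $\kappa$ and meets the earlier sum trivially. Also $v_i(\vy^{M_0})$ has finite index in $v_i(\LL_{M_0}^*)$, because $\LL_{M_0}$ is finite over the field generated by this basis.

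Let $C$ bound these $c$ indices and the index of $\bigoplus_i(M_0\cap G_i)$ in $M_0\cap G$. For every $M$, (F5) gives
\[
[\LL_M:\LL_{M_0}]\ \ge\ \frac1C\,[v_i(\vy^M):v_i(\vy^{M_0})]\ =\ \frac1C\cdot\frac{[M:M_0]}{[M\cap G_i:M_0\cap G_i]}.
\]
Since the sum of the $G_i$ is direct,
\[
\prod_i[M\cap G_i:M_0\cap G_i]\ \le\ C\,[M\cap G:M_0\cap G]\ \le\ C\,[M:M_0].
\]
Multiplying the first inequality over all $i$ shows that
\[
\Theta(M):=\frac{[M:M_0]^{c-1}}{[\LL_M:\LL_{M_0}]^{c}}\ \le\ C^{c+1}.
\]
As $\Theta(M)$ is an integer power of $p$, some $M$ maximises it.

Suppose the property fails for this $M$ and some $\alpha_1,\dots,\alpha_r$. Put $M'=M+\sum_i\Z\,\alpha_i/p$. Then $[M':M]=p^r$, while $[\LL_{M'}:\LL_M]\le p^{r-1}$ by (F3). Hence
\[
\Theta(M')/\Theta(M)\ge p^{r(c-1)-(r-1)c}=p^{c-r}>1,
\]
a contradiction.
\end{proof}

Choose a basis of $M$, and from now on let $y_1,\dots,y_u$ denote the corresponding monomials. This changes neither $\Omega$, nor $\K$, nor the number of monomials in $V$. Define the logarithmic tangent space
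\[
\cT=\operatorname{span}_\Omega\big\{(\partial y_1/y_1,\dots,\partial y_u/y_u)\ :\ \partial\text{ a derivation of }\K(\vy)\big\}\subseteq\Omega^u .
\]
It has dimension $u-\kappa$ by (F2). We have $\partial\vy^\alpha/\vy^\alpha=\sum_i\alpha_i\,\partial y_i/y_i$, so Lemma~\ref{lem:lattice} says:
\begin{equation}\label{eq:modp}
\text{no nonzero $\Omega$-combination of at most $\kappa j$ vectors of $\F_p^u$ is orthogonal to $\cT$.}
\end{equation}

\begin{lemma}\label{lem:cartier}
Let $\K\subseteq\K'\subseteq\Omega$, with $\K'$ algebraically closed and of transcendence degree at most $\kappa(j-1)$ over $\K$. Then no nonzero vector of $(\K')^u$ is orthogonal to $\cT$.
\end{lemma}
\begin{proof}
Let $U$ be the space of $\lambda\in(\K')^u$ such that $\sum_i\lambda_i\,\partial y_i/y_i=0$ for every derivation $\partial$ of $\K'(\vy)$. This field has transcendence degree at least $u-\kappa j$ over $\K'$, so $\dim U\le\kappa j$ by (F2).

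Let $\lambda\in U$. Apply (F4) to each $y_i$ and sum with weights $\lambda_i$. The terms with $\partial^p$ and $\partial^{p-1}$ vanish, which leaves $\sum_i\lambda_i(\partial y_i/y_i)^p=0$. Thus $(\lambda_i^{1/p})_i\in U$. It follows that taking $p$-th roots fixes the reduced echelon basis of $U$, so this basis lies in $\F_p^u$.

A derivation of $\K'(\vy)$, restricted to $\K(\vy)$, is an $\Omega$-combination of derivations of $\K(\vy)$. Hence any vector of $(\K')^u$ orthogonal to $\cT$ lies in $U$, and it is zero by \eqref{eq:modp}.
\end{proof}

\subsection{Invariant forms have many independent coefficients}

A form $\gamma\in\Omega[\xi_1,\dots,\xi_u]$ is \emph{invariant} if $\gamma(\xi+\tau)=\gamma(\xi)$ for all $\tau\in\cT$. For a subfield $\K'$ of $\Omega$, let $\operatorname{cr}_{\K'}(\gamma)$ be the dimension of the $\K'$-span of the coefficients of $\gamma$. Equivalently, it is the least number of forms over $\K'$ whose $\Omega$-span contains $\gamma$.

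\begin{lemma}\label{lem:double}
Let $0\le i\le j$. Let $\K\subseteq\K'\subseteq\Omega$, with $\K'$ algebraically closed and of transcendence degree at most $\kappa(j-i)$ over $\K$. Every nonzero invariant form $\gamma$ with $\sigma(\deg\gamma)\ge i$ has $\operatorname{cr}_{\K'}(\gamma)\ge2^i$.
\end{lemma}
\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Let $i\ge1$. Taking a $p$-th root of $\gamma$ preserves invariance, the digit sum of the degree, and $\operatorname{cr}_{\K'}$. So we may assume that $\gamma$ is not a $p$-th power. Let $\cJ$ be an $\Omega$-space of dimension $\operatorname{cr}_{\K'}(\gamma)$ that contains $\gamma$ and is spanned by forms over $\K'$. For $\tau\in\Omega^u$ write $\partial_\tau=\sum_l\tau_l\,\partial/\partial\xi_l$.

Take the reduced echelon basis of $\cT$. Each vector $\tau$ in it has at most $\kappa$ entries other than $0$ and $1$. Let $Z_\tau\subseteq(\K')^u$ be the common zero set of all polynomials over $\K'$ that vanish at $\tau$. By the Nullstellensatz, a linear form over $\K'$ that vanishes on $Z_\tau$ vanishes at $\tau$. So by Lemma~\ref{lem:cartier}, the sets $Z_\tau$ together span $(\K')^u$. Some partial derivative of $\gamma$ is nonzero. Hence there are a basis vector $\tau$ and a point $\tau'\in Z_\tau$ with $\partial_{\tau'}\gamma\ne0$. We bound the rank and the nullity of $\partial_\tau$ on $\cJ$ separately.

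\emph{Rank.} The form $\partial_{\tau'}\gamma$ is nonzero and invariant, and its degree has digit sum at least $i-1$. It lies in $\partial_{\tau'}\cJ$, which is spanned by forms over $\K'$. By induction, $\dim\partial_{\tau'}\cJ\ge2^{i-1}$. The minors of $\partial_\tau|_\cJ$ are polynomials in $\tau$ over $\K'$, and those that vanish at $\tau$ vanish at $\tau'$. Therefore $\dim\partial_\tau\cJ\ge2^{i-1}$.

\emph{Nullity.} Let $\K''$ be the algebraic closure of $\K'(\tau)$. Its transcendence degree over $\K$ is at most $\kappa(j-i+1)$. The kernel of $\partial_\tau|_\cJ$ is spanned by forms over $\K''$, and it contains $\gamma$ because $\gamma$ is invariant. By induction, its dimension is at least $2^{i-1}$.

Adding the two bounds gives $\dim\cJ\ge2^i$.
\end{proof}

\subsection{Taylor expansion at a generic point}

Put $\LL=\E(\vy)$ and take fresh variables $\vx=(x_1,\dots,x_u)$. Let $V_\LL\subseteq\LL[\vx^{\pm1}]$ be the $\LL$-span of the polynomials $v(\vx)$ with $v\in V$. Its dimension over $\LL$ is $\dim_\E V$. The \emph{expansion} of $h\in\LL[\vx^{\pm1}]$ is the power series
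\[
h\big(y_1(1+\xi_1),\dots,y_u(1+\xi_u)\big)\in\LL[[\xi]].
\]
For $h\ne0$, let $\init(h)$ be the nonzero homogeneous part of least degree in the expansion.

\begin{lemma}\label{lem:taylor}
Let $\gamma=\init(h)$ for some nonzero $h\in V_\LL$.
\begin{enumerate}
\item[(a)] Every nonzero Hasse derivative of $\gamma$ equals $\init(h')$ for some $h'\in V_\LL$.
\item[(b)] The form $\gamma$ is invariant.
\item[(c)] $\sigma(\deg\gamma)<j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D=\deg\gamma$, and let $\mathfrak m$ be the ideal generated by the $x_i-y_i$.

(a) Let $\partial_\vy^{(e)}$, with $|e|\le D$, be the Hasse derivative in $\vy$, acting on the coefficients of $\LL[\vx^{\pm1}]$. It preserves $V_\LL$. By the Leibniz rule it maps $\mathfrak m^{D+1}$ into $\mathfrak m^{D-|e|+1}$. For $|\beta|=D$ and $c\in\LL$, the same rule gives
\[
\partial_\vy^{(e)}\big(c\,(\vx-\vy)^\beta\big)\equiv(-1)^{|e|}\binom\beta e\,c\,(\vx-\vy)^{\beta-e}\pmod{\mathfrak m^{D-|e|+1}}.
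\]
Now substitute $x_i-y_i=y_i\xi_i$. The expansion of $h'=(-1)^{|e|}\vy^e\,\partial_\vy^{(e)}h$ is $\partial^{(e)}\gamma$ plus terms of higher degree.

(b) We may assume $D>0$, and we first show that $\gamma$ vanishes on $\cT$. Let $\partial$ be a derivation of $\K(\vy)$, with $\psi$ as in (F2). Write $h=\sum_lc_l\,v_l(\vx)$ with $c_l\in\LL$ and $v_l\in V$. Since $v_l(\vy)\in\K$ is fixed by $\psi$, substituting $\vx=\psi(\vy)$ gives
\[
\sum_lc_l\,\psi(v_l(\vy))=\sum_lc_l\,v_l(\vy)=0,
\]
where the last equality holds because $D>0$. The coefficient of $\epsilon^D$ on the left is $\gamma(\partial y_1/y_1,\dots,\partial y_u/y_u)$. These points form a vector space over the infinite field $\K(\vy)$, so they are Zariski dense in $\cT$. Thus $\gamma$ vanishes on $\cT$.

By (a), the same holds for $\partial^{(e)}\gamma$ whenever $|e|<D$. Hence for $\tau\in\cT$,
\[
\gamma(\tau+\xi)=\sum_e(\partial^{(e)}\gamma)(\tau)\,\xi^e=\gamma(\xi).
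\]

(c) Write $h=\sum_\alpha c_\alpha\vx^\alpha$, a sum of fewer than $2^j$ terms. Its expansion is $\sum_\alpha c_\alpha\vy^\alpha(1+\xi)^\alpha$. Every coefficient of $\gamma$ is thus an $\F_p$-combination of the elements $c_\alpha\vy^\alpha$, and $\operatorname{cr}_\K(\gamma)<2^j$. Now apply (b) and Lemma~\ref{lem:double} with $i=j$ and $\K'=\K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:digit}]
Fix a monomial order on $\xi$ that refines total degree. Let $\cL(V)$ be the set of exponents of the least monomials in the expansions of nonzero elements of $V_\LL$. Define $\cL(V^{bp})$ in the same way. By Gaussian elimination, these sets have sizes $\dim V$ and $\dim V^{bp}$.

Call a pair $(i,v)$ \emph{active} if $p^v\ve_i\in\cL(V)$. Suppose there are $b$ active pairs. Least exponents add under multiplication, so $\cL(V^{bp})$ contains every sum $\sum c_{i,v}\,p^v\ve_i$ over these pairs with $0\le c_{i,v}<p$. These $p^b$ sums are distinct, contrary to the hypothesis. So at most $b-1$ pairs are active.

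Let $\beta\in\cL(V)$. By Lemma~\ref{lem:taylor}(a), we have $\beta-e\in\cL(V)$ whenever $\binom\beta e\not\equiv0\pmod p$. Suppose the $v$-th digit of $\beta_i$ is $c\ge1$. Lucas's theorem then shows that both $p^v\ve_i$ and $cp^v\ve_i$ lie in $\cL(V)$. The first says that $(i,v)$ is active. The second gives an initial form of degree $cp^v$, so $c<j$ by Lemma~\ref{lem:taylor}(c).

Thus $\beta$ is determined by its digits at the active pairs, and each of these takes at most $\min(p,j)$ values.
\end{proof}

\section{Construction of Faithful Monomial Maps}\label{sec:recipe}

\subsection{A sufficient condition}

For $W\in\{0,1\}^{u\times n}$, let $\Phi_W$ be the monomial map $\vx^\alpha\mapsto\vy^{W\alpha}$, extended to Laurent polynomials. We call $W$ \emph{$R$-separating} for a set $\cE\subseteq\Z^n$ if it is injective on the $\Q$-span of any $R$ or fewer vectors of $\cE$.

\begin{lemma}[Recipe]\label{lem:recipe}
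There is an explicit $R=(k\log(sd))^{O(k)}$ with the following property. Let $f_1,\dots,f_k$ be $s$-sparse polynomials of degree at most $d$ over a field $\F$ of characteristic $p>0$, and let $\cE$ be the set of their exponent vectors. If $W\in\{0,1\}^{u\times n}$ is $R$-separating for $\cE$, then $\Phi_W$ is injective on $\F[\vf]$.
\end{lemma}

We fix the parameters now. For an absolute constant $C_0\in\mathbb N$, put
\begin{gather*}
\ell=2C_0k^2\lceil\log(ksd)\rceil,\qquad \mu=k\ell\lceil\log(ks+2)\rceil,\qquad B=\mu^{2k},\qquad j=\mu B,\\
\rho_i=(5k^2)^ij,\qquad R=2k\ell B(\rho_k+1).
\end{gather*}
None of them depends on $p$, $n$ or $u$, and $R$ has the stated size. We choose $C_0$ so that
\begin{equation}\label{eq:ell}
\ell>4k\log(16\rho_kk^2\ell d).
\end{equation}
This is possible because the right side is $O(k^2\log(C_0ksd))$.

Let $g_i=\Phi_W(f_i)$. Since $W$ has entries in $\{0,1\}$, each $g_i$ has degree at most $d$ in each variable. For a saturated lattice $\Gamma\subseteq\Z^u$, define
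\[
\E_\Gamma=\F(\vy^\Gamma),\qquad\kappa(\Gamma)=\algrank_{\E_\Gamma}(\vg),\qquad H_\Gamma(\Delta)=\dim_{\E_\Gamma}\operatorname{span}\{\vg^e:|e|\le\Delta\}.
\]
After choosing a complement to $\Gamma$, we regard the $g_i$ as Laurent polynomials over $\E_\Gamma$ with exponents in $\Z^u/\Gamma$.

The next lemma carries out Step 1. It also bounds $H_\Gamma$ independently of the size of the entries in a basis of $\Gamma$, over which we have no control.

\begin{lemma}\label{lem:stable}
There is a saturated lattice $\Gamma$ of rank at most $\rho_k$ such that, with $\kappa=\kappa(\Gamma)$:
\begin{enumerate}
\item[(a)] $\vg$ is $k^2j$-stable over $\E_\Gamma$;
\item[(b)] $H_\Gamma(\Delta)\le(8\rho_kd\Delta)^{\kappa+1/4}$ for all integers $\Delta\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa_i$ be the minimum of $\kappa(\Gamma)$ over saturated lattices of rank at most $\rho_i$. This sequence is nonincreasing and takes values in $\{0,\dots,k\}$. So $\kappa_i=\kappa_{i+1}$ for some $i\le k$. Choose $\Gamma$ of rank at most $\rho_i$ with $\kappa(\Gamma)=\kappa_i$.

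Let $\Gamma'\supseteq\Gamma$ be saturated of rank at most $\rho_{i+1}$. Then $\kappa(\Gamma')=\kappa$, so $\E_{\Gamma'}(\vg)$ has transcendence degree $\rank(\Gamma'/\Gamma)$ over $\E_\Gamma(\vg)$. Therefore monomials of $\E_{\Gamma'}$ whose exponents are linearly independent modulo $\Gamma$ are algebraically independent over $\E_\Gamma(\vg)$. As $\rho_{i+1}-\rho_i\ge4k^2\rho_i\ge k^2j$, this proves (a). It also shows that a linear relation among the $\vg^e$ over $\E_{\Gamma'}$ splits into relations over $\E_\Gamma$. Hence
\begin{equation}\label{eq:H}
H_{\Gamma'}(\Delta)=H_\Gamma(\Delta).
\end{equation}

For (b), put $H=H_\Gamma(\Delta)$ and $c=4\rho_i$. We build saturated lattices $\Gamma=\Gamma_0\subseteq\dots\subseteq\Gamma_c$ with $\rank\Gamma_l\le\rho_i+l\kappa\le\rho_{i+1}$. Given $\Gamma_{l-1}$, order the group $\Z^u/\Gamma_{l-1}$. By \eqref{eq:H} and Lemma~\ref{lem:lead}(a), the $\E_{\Gamma_{l-1}}$-span of $\{\vg^e:|e|\le\Delta\}$ has $H$ leading exponents. By Lemma~\ref{lem:lead}(b), they generate a subgroup of rank at most $\kappa$. Choose a set $A_l\subseteq\{0,\dots,d\Delta\}^u$ of representatives for them, and let $\Gamma_l$ be the smallest saturated lattice containing $\Gamma_{l-1}$ and $A_l$.

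The $H^c$ sums $a_1+\dots+a_c$ with $a_l\in A_l$ are distinct. Indeed, the sum modulo $\Gamma_{c-1}$ determines $a_c$, what remains determines $a_{c-1}$ modulo $\Gamma_{c-2}$, and so on. All the sums lie in $\Gamma_c\cap\{0,\dots,cd\Delta\}^u$. Lemma~\ref{lem:lead}(c) gives
\[
H^c\le(cd\Delta+1)^{\rho_i+c\kappa}.
\]
Take $c$-th roots and use $cd\Delta+1\le8\rho_kd\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recipe}]
Take $\Gamma$ and $\kappa$ from Lemma~\ref{lem:stable}. Put $q=\min(p,B)$. Let $\cD$ be the set of the $q^\ell$ integers $\sum_{v<\ell}c_vp^v$ with $0\le c_v<q$. Let $\cS$ be the set of vectors $\sum_{v<\ell}p^v\alpha_v$, where each $\alpha_v$ is a sum of at most $kB$ vectors of $\cE$. The exponents of $f_i^{p^v}$ lie in $p^v\cE$, so those of $\vf^e$ lie in $\cS$ for every $e\in\cD^k$. Moreover,
\[
|\cS|\le(ks+1)^{k\ell B}<2^j .
\]

\paragraph{Lifting the lattice.}
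Let $\Lambda\subseteq\Z^n$ be generated by the differences $\alpha-\beta$ with $\alpha,\beta\in\cS$ and $W(\alpha-\beta)\in\Gamma$. Each generator lies in the span of at most $2k\ell B$ vectors of $\cE$. By the choice of $R$, the matrix $W$ is injective on the span of any $\rho_k+1$ generators. It maps them into $\Gamma$, so they are linearly dependent. Hence the span of $\Lambda$ has a basis of at most $\rho_k$ generators, and $W$ is injective on $\Lambda$. In other words, $\Phi_W$ embeds $\F[\vx^\Lambda]$ in $\E_\Gamma$.

\paragraph{Comparing ranks.}
We claim that $\vf$ has rank at most $\kappa$ over $\F(\vx^\Lambda)$. Suppose instead that $\kappa+1\le k$ and that $f_1,\dots,f_{\kappa+1}$, say, are independent over this field. Let $e$ range over $\cD^{\kappa+1}$, padded with zeros. Choose representatives $\alpha_1,\dots,\alpha_\nu\in\cS$ for the classes of $\cS$ modulo $\Lambda$, and write
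\[
\vf^e=\sum_lc_{e,l}\,\vx^{\alpha_l},\qquad c_{e,l}\in\F[\vx^\Lambda].
\]
The matrix $(c_{e,l})$ has linearly independent rows, and hence so does $(\Phi_W(c_{e,l}))$. By the definition of $\Lambda$, the vectors $W\alpha_l$ are distinct modulo $\Gamma$. So the products $\vg^e=\sum_l\Phi_W(c_{e,l})\,\vy^{W\alpha_l}$ are linearly independent over $\E_\Gamma$. Their span $V$ has dimension $q^{(\kappa+1)\ell}$ and involves fewer than $2^j$ monomials.

Put $b=(\kappa+\frac12)\ell$, an integer that is at most $k\ell$. Elements of $V$ have degree at most $kp^\ell$ in $\vg$, so elements of $V^{bp}$ have degree at most $k^2\ell p^{\ell+1}$. By Lemma~\ref{lem:stable}(b) and \eqref{eq:ell},
\[
\dim V^{bp}\ \le\ (8\rho_kk^2\ell d\,p)^{k}\,p^{(\kappa+1/4)\ell}\ \le\ p^{k\log(16\rho_kk^2\ell d)}\,p^{(\kappa+1/4)\ell}\ <\ p^b .
\]
Lemma~\ref{lem:digit}, applied over $\E_\Gamma$, now yields
\[
q^{(\kappa+1)\ell}\le\min(p,j)^{(\kappa+1/2)\ell}.
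\]
This is false if $q=p$. If $q=B$, it gives $B^{\kappa+1}\le(\mu B)^{\kappa+1/2}$. Then $B\le\mu^{2\kappa+1}<\mu^{2k}$, which is also false. The claim follows.

\paragraph{Conclusion.}
By the claim, the algebra $\F[\vx^\Lambda][\vf]$ has transcendence degree at most $\rank\Lambda+\kappa$ over $\F$. Its image under $\Phi_W$ is $\F[\vy^{W\Lambda}][\vg]$. This has transcendence degree at least $\rank\Lambda+\kappa$, because $W\Lambda$ is a sublattice of $\Gamma$ of the same rank as $\Lambda$. A homomorphism cannot increase transcendence degree, so the two are equal. By (F1), $\Phi_W$ is injective on $\F[\vx^\Lambda][\vf]$, and in particular on $\F[\vf]$.
\end{proof}

\section{Explicit Maps and Applications to PIT}\label{sec:explicit}

A map that keeps a maximal independent subset of $\vf$ independent is faithful for $\vf$. So in the proofs of Theorems~\ref{thm:main} and~\ref{thm:products} we assume that $\vf=\{f_1,\dots,f_k\}$ is independent.

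\subsection{Sparse polynomials}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ and $\cE$ be as in Lemma~\ref{lem:recipe}. We compose two monomial maps.

\paragraph{Reducing to polylogarithmically many variables.}
Let $P$ be the least prime exceeding both $d^R$ and $nR^2(ks+1)^R$. For $0\le\omega<P$, let $T_\omega$ be the $R\times n$ integer matrix with entries $\omega^{il}\bmod P$. Replace each row by the $\lceil\log P\rceil$ rows of its binary digits. This gives a $0/1$ matrix $W_\omega$ with $u=R\lceil\log P\rceil$ rows.

Consider $r\le R$ linearly independent vectors of $\cE$. Each has coordinate sum at most $d$, so they have a nonzero $r\times r$ minor of absolute value at most $d^r<P$. They are therefore independent modulo $P$. By Lemma~\ref{lem:GR}, for all but $nR^2$ values of $\omega$, their images under $T_\omega$ are independent modulo $P$, and hence over $\Q$. There are at most $(ks+1)^R$ such sets of vectors, so one $\omega$ serves for all of them.

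The rows of $T_\omega$ are linear combinations of the rows of $W_\omega$. Thus $W_\omega$ is $R$-separating for this $\omega$. By Lemma~\ref{lem:recipe}, the polynomials $g_i=\Phi_{W_\omega}(f_i)$ are independent.

\paragraph{Reducing to $k$ variables.}
Put $\Delta=(kd)^{k-1}+1$ and $Q=kd\Delta$. The products $\vg^e$ with $e\in\{0,\dots,\Delta-1\}^k$ span a space of dimension $\Delta^k>Q^{k-1}$, and all their exponents lie in $\{0,\dots,Q-1\}^u$. Use the lexicographic order with $y_u$ most significant. By Lemma~\ref{lem:lead}(a) and (c), this space contains $h_1,\dots,h_k$ with linearly independent leading exponents $\beta_1,\dots,\beta_k$.

For an integer $\theta$ with $Q\le\theta\le Q+uk^2$, define
\[
\Psi_\theta:\ y_l\mapsto\prod_{i=1}^kz_i^{\theta^{il}} .
\]
The $z_1$-degree of $\Psi_\theta(\vy^\beta)$ is $\sum_l\beta_l\theta^l$, which increases strictly with $\beta\in\{0,\dots,Q-1\}^u$. So in the lexicographic order with $z_1$ most significant, $\Psi_\theta(h_a)$ has leading exponent $(\theta^{il})_{i,l}\,\beta_a$. By Lemma~\ref{lem:GR} over $\Q$, these $k$ vectors are independent for some $\theta$ in the range. Lemma~\ref{lem:lead}(b) then shows that $\Psi_\theta(\vg)$ has rank $k$.

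The list consists of the $P(uk^2+1)$ maps $\Psi_\theta\circ\Phi_{W_\omega}$. Each has degree at most $uk(Q+uk^2)^{ku}$. Since $\log P$ and $u$ are both $(k\log(nsd))^{O(k)}$, the bounds on degree and time follow.
\end{proof}

\subsection{Products}

\begin{proof}[Proof of Theorem~\ref{thm:products}(a)]
We use the degree bound of~\cite{MSS14}: over any field $\K$, independent polynomials $f_1,\dots,f_k\in\K[x_1,\dots,x_k]$ satisfy $[\K(\vx):\K(\vf)]\le\prod_i\deg f_i$.

Complete $\vf$ to a transcendence basis by variables $\vx_S$, and take $\K=\F(\vx_S)$. Each $f_i$ is multilinear, so it has degree at most $k$ in the remaining $k$ variables. Hence $t\le[\F(\vx):\F(\vf,\vx_S)]\le k^k$. Take the union of the lists of Theorem~\ref{thm:CS} over all $t\le k^k$.
\end{proof}

The next proof uses the description of valuations on a linear space by chains of flats, which is familiar from the Bergman fan~\cite{AK06}.

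\begin{proof}[Proof of Theorem~\ref{thm:products}(b)]
Up to scalars, write $f_i=\prod_{l=0}^{\nu}L_l^{e_{il}}$ with nonzero polynomials $L_l$ of degree at most one. Here $L_0=1$, and $e_{i0}\in\Z$ is chosen so that $\sum_le_{il}=0$. A \emph{flat} is a set $F\subseteq\{0,\dots,\nu\}$ that contains every $l$ for which $L_l$ lies in the span of $\{L_a:a\in F\}$. Its rank is the dimension of this span. Put $e(F)=(\sum_{l\in F}e_{il})_i\in\Z^k$.

\paragraph{Finding a chain of flats.}
By (F5), $\F(\vx)$ has a valuation $v$, trivial on $\F$, for which the values $v(f_i)$ are linearly independent. Let $c_1>\dots>c_h$ be the distinct values of the $v(L_l)$. The sets $G_a=\{l:v(L_l)\ge c_a\}$ are nested flats, and
\[
v(f_i)=\sum_{a<h}e(G_a)_i\,(c_a-c_{a+1}).
\]
So the vectors $e(G_a)$ span $\Q^k$. In particular, there is a chain of flats $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k$ with $\det(e(F_1),\dots,e(F_k))\ne0$.

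We arrange that $F_a$ has rank $a$, for $a=1,\dots,k$ in turn. The sets $F\setminus F_{a-1}$, as $F$ ranges over the flats of rank $a$ between $F_{a-1}$ and $F_a$, partition $F_a\setminus F_{a-1}$. Thus
\[
e(F_a)-e(F_{a-1})=\sum_F\big(e(F)-e(F_{a-1})\big).
\]
By linearity in the $a$-th column, one of these flats can replace $F_a$ while the determinant stays nonzero.

\paragraph{Applying the map.}
Let $\Phi$ be the map in the theorem. Pick $l_a\in F_a\setminus F_{a-1}$ and put $w_a=\Phi(L_{l_a})$. By Lemma~\ref{lem:GR}, $\Phi$ is injective on the $\F(\omega)$-span of $1$ and any $k+1$ of the $L_l$. So $w_1,\dots,w_k$ are linearly independent over $\F(\omega)$. For the same reason, when $a\le k$, the image $\Phi(L_l)$ lies in the span of $w_1,\dots,w_a$ exactly when $l\in F_a$.

Extend to a basis $w_1,\dots,w_{k+2}$ of the polynomials of degree at most one in $\vz$. The $k+1$ ratios $r_a=w_a/w_{k+2}$ generate $\F(\omega)(\vz)$, so we may treat them as variables. Order their monomials so that $r_1<\dots<r_{k+1}<1$. The leading monomial of $\Phi(L_l)/w_{k+2}$ is $r_a$ if $l\in F_a\setminus F_{a-1}$, and it is $r_{k+1}$ or $1$ if $l\notin F_k$.

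Since $\sum_le_{il}=0$, we have $\Phi(f_i)=\prod_l(\Phi(L_l)/w_{k+2})^{e_{il}}$. For $a\le k$, the exponent of $r_a$ in its leading monomial is therefore $e(F_a)_i-e(F_{a-1})_i$. These numbers form a nonsingular matrix. By Lemma~\ref{lem:lead}(b), the $\Phi(f_i)$ are independent over $\F(\omega)$.
\end{proof}

\subsection{Applications to PIT}

\begin{proof}[Proof of Corollary~\ref{cor:pit}]
Suppose $C(\vf)\ne0$. Any point hits a nonzero constant, so assume that $\vf$ has rank $k'$ with $1\le k'\le k$. By Lemma~\ref{lem:useful}, $\Phi(C(\vf))\ne0$ for a faithful $\Phi$.

In the sparse case, Theorem~\ref{thm:main} makes this a polynomial in $k'$ variables of degree at most $NdD$. For products of linear polynomials, Theorem~\ref{thm:products}(b) makes it a polynomial in the $k'+2$ variables $\omega,\vz$, of degree at most $(k+1)ndD$ in each. A nonzero polynomial cannot vanish on a grid whose side exceeds its degree in each variable. Take the images of such grids under all the maps, for all $k'\le k$.
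\end{proof}

\section{Conclusion and open problems}

Faithful maps for sparse polynomials of constant rank can be constructed in quasipolynomial time in every finite characteristic, whatever the inseparable degree. Two questions remain.

\begin{itemize}
\item Can the bound in Theorem~\ref{thm:main} be made polynomial for constant $k$?

We do not know this even for $k=2$ over $\F_2$. Our proof preserves the independence of products with polylogarithmically many factors, so it does not seem able to reach a polynomial bound.

\item Can the exponent $(k\log(nsd))^{O(k)}$ be replaced by $\poly(k,\log(nsd))$?

The loss comes from comparing $B^{\kappa+1}$ with $(\mu B)^{\kappa+1/2}$ in Lemma~\ref{lem:recipe}. Such an improvement would give quasipolynomial-size hitting sets for polylogarithmic rank, as in characteristic zero.
\end{itemize}

\end{document}
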